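\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[round,authoryear]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\veps}{\varepsilon}
\newcommand{\pibar}{\overline{\Pi}}
\newcommand{\eqd}{\stackrel{\mathrm{D}}{=}}
\newcommand{\tod}{\stackrel{\mathrm{D}}{\longrightarrow}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1:}\ }
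\newcommand{\halmos}{\hfill$\Box$\medskip}

\begin{document}

\title{\bf Ratios of Ordered Points under Superposition:\\ Limit Laws, Regular Variation and a Question of Brunet and Derrida}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the possible limit laws for the ratios of the ordered points in a superposition of arbitrary i.i.d.\ point processes, assuming neither regular variation nor the existence of norming constants. Outside a slowly varying case, they are exactly the ratio laws that are invariant under superposition. Brunet and Derrida asked whether every such law comes from a decorated Poisson process. We prove that it does when the largest point has a moment of some positive order, and that it need not under any moment condition of slower than power growth. The limit theorem also covers Poisson cluster processes and absolutely regular stationary sequences, for which, under a variance bound, non-degenerate convergence of the ratios forces regular variation. Our construction also gives a norm on $\R^4$ that carries a non-constant continuous positive definite function but embeds isometrically in no $L_p$, $0<p\le2$.
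\end{abstract}

\section{Introduction}\label{s1}

For a Poisson process on $(0,\infty)$ with intensity $t\Pi$, the ratios of the ordered points are well understood. \citet{IMR}, extending \citet{KM}, showed that these ratios have a non-degenerate limit as $t\downarrow0$ precisely when $\Pi$ has a regularly varying tail of negative index. The limit is the negative binomial process of \citet{Gre}. The analogue for i.i.d.\ samples is due to \citet{SS}.

In many models the large points come in clusters. This is so for extremes of time series, for pooled coordinates of random vectors and for branching particle systems. The classical limit theory for clustered extremes starts from norming constants or from regular variation \citep{Mori,Hsing,DH}. Ratios need no norming, so it is natural to ask what their convergence implies by itself. Which limits are possible, and is regular variation still necessary?

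The first question leads to a problem from statistical physics. \citet{BD} found that the limiting law of the distances between the rightmost particles of a branching Brownian motion is unchanged when independent, arbitrarily shifted realisations are superposed. They called this \emph{superposability}, observed that decorated Poisson processes with exponential intensity share it, and asked whether there are other examples. After exponentiation, distances become ratios. \citet{Mai} showed that there are no others under a stronger hypothesis, namely that the superposition has the law of the process itself up to a deterministic shift. \citet{SZ} treated random shifts by means of a ``freezing'' property of the Laplace functional, under additional assumptions. Both hypotheses concern the positions of the points. Here we assume something only about their ratios.

Section \ref{s2} introduces the processes and an identity on which the limit theory rests. In Section \ref{s3}, Theorem \ref{T1} shows that superposability is equivalent to freezing, and that a superposable process has the ratios of a decorated Poisson process if its largest point has a moment of positive order. Theorem \ref{T2} shows that, outside a slowly varying case, all limits of ratios are superposable, and that they are decorated negative binomial processes when the maxima grow at most polynomially.

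In Section \ref{s4}, Theorem \ref{T3} constructs superposable processes whose ratios are those of no decorated Poisson process. This answers the question of Brunet and Derrida and shows that the moment condition is sharp. Section \ref{s5} contains the converse result, Theorem \ref{T4}, which recovers regular variation and the whole limiting point process from the ratios of dependent data. Section \ref{s6} relates these results to Eaton's problem on multidimensional versions of a random variable. There the construction of Section \ref{s4} yields versions whose norm belongs to no stable law.

\section{Point Processes, Superposition and Ratios}\label{s2}

Let $\cM$ be the set of point measures $\xi$ on $(0,\infty)$ with $\xi(x,\infty)<\infty$ for all $x>0$. We identify $\xi$ with the null sequence $\Delta^{(1)}\ge\Delta^{(2)}\ge\cdots$ of its points, padded with zeros if necessary, and give $\cM$ the topology of coordinatewise convergence. On $\cM$ this is the same as uniform convergence, so $\cM$ is Polish. A family of random elements is tight if and only if $\Delta^{(1)}$ and each count $\xi(x,\infty)$ are bounded in probability. A \emph{point process} will mean an a.s.\ non-zero random element of $\cM$.

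Write $a\circ\xi$ for $\xi$ with its points multiplied by $a>0$. The \emph{ratio process} of $\xi$ is
\[
\cR(\xi)=(1/\Delta^{(1)})\circ\xi .
\]
Every ratio of ordered points, before or after trimming, is a function of it. Let $\xi^1,\xi^2,\dots$ be independent copies of $\xi$, and put $\xi^{*k}=\xi^1+\dots+\xi^k$. We call $\xi$ \emph{superposable} if
\begin{equation}\label{sup}
\cR(a_1\circ\xi^1+\dots+a_k\circ\xi^k)\eqd\cR(\xi)\quad\text{for all }k\in\N\text{ and }a_1,\dots,a_k>0 .
\end{equation}
Such a process has infinitely many points a.s., since otherwise the least possible number of points would double on passing from $\xi$ to $\xi^{*2}$.

Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit rate Poisson process. Independently, let $S_1,S_2,\dots$ be i.i.d.\ point processes with largest point $1$. A \emph{decorated Poisson process} of index $\alpha>0$ and its ratio process are
\begin{equation}\label{dpp}
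\eta=\sum_{i\ge1}\Gamma_i^{-1/\alpha}\circ S_i,\qquad
\cR(\eta)=S_1+\sum_{i\ge2}(\Gamma_i/\Gamma_1)^{-1/\alpha}\circ S_i .
\end{equation}
The points $(\Gamma_i/\Gamma_1)^{-1/\alpha}$, $i\ge2$, form a negative binomial process, so we call $\cR(\eta)$ a \emph{decorated negative binomial process}. Decorations $S'$ with a random largest point $M'$ give nothing new. The sum then has a finite maximum if and only if $\EE M'^\alpha<\infty$, and by the mapping theorem it has the law of $(\EE M'^\alpha)^{1/\alpha}\circ\eta$, where
\begin{equation}\label{tilt}
\PP(S_1\in\cdot)=\EE\big(M'^\alpha;\,\cR(S')\in\cdot\big)/\EE M'^\alpha .
\end{equation}

We consider families $(\xi_t)$ of point processes, with $t\to\infty$ through $\N$ or $(0,\infty)$, or with $t\downarrow0$. The family is \emph{asymptotically additive} if, for all $j,k\in\N$, the total variation distance between the laws of the $j$ largest points of $\xi_{kt}$ and of $\xi_t^{*k}$ tends to $0$. There are three main examples.
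\begin{itemize}
\item[(A)] $\xi_n=\xi^{*n}$, $n\to\infty$, for an arbitrary point process $\xi$.
\item[(B)] $\xi_t=\DD_t$, $t\downarrow0$, the sum of the atoms of a Poisson process on $\cM\setminus\{0\}$ with intensity $t\mathcal Q$. Here $\pibar(x):=\mathcal Q(\Delta^{(1)}>x)$ is finite and $\pibar(0+)=\infty$. One-point clusters give the setting of \citet{IMR}.
\item[(C)] $\xi_n=\sum_{i=1}^n\delta_{X_i}$, $n\to\infty$, where $(X_i)_{i\in\mathbb Z}$ is positive, stationary and absolutely regular. The last term means that the total variation distance $\beta(l)$ between the joint law of $(X_i)_{i\le0}$ and $(X_i)_{i>l}$ and the product of their laws tends to $0$.
\end{itemize}
In (A) and (B) the additivity is exact. In (C) the sequence is ergodic, so a.s.\ $X_i\ge X_0$ for infinitely many $i<0$. Hence, for fixed $j$ and $l$, deleting the last $l$ terms of a block of length $n$ leaves its $j$ largest values unchanged with probability tending to $1$. After this deletion, $k$ consecutive blocks are within $(k-1)\beta(l)$ of being independent. The $j$ largest values overall are determined by the $j$ largest in each block. Letting $n\to\infty$ and then $l\to\infty$ gives asymptotic additivity.

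Let $\cF$ be the cone of bounded, continuous, non-decreasing functions $f\ge0$ on $(0,\infty)$ that vanish on $(0,\veps_f]$ for some $\veps_f\in(0,1)$. The Laplace functional on $\cF$ determines a law on $\cM$. For a point process $\xi$ put
\[
G(x)=\PP(\Delta^{(1)}\le x),\qquad G_f(x)=\EE\big(e^{-\xi(f(\cdot/x))};\,\Delta^{(1)}\le x\big),\qquad f\in\cF .
\]
The function $G_f$ is non-decreasing and right-continuous, and
\begin{equation}\label{sand}
G(\veps_fx)\le G_f(x)\le G(x).
\end{equation}
So it is a distribution function on $(0,\infty)$. These functions multiply under independent superposition. They determine the law of $\xi$, because $G_{f(x\,\cdot)}(x)\to\EE e^{-\xi(f)}$ as $x\to\infty$. We write $G^\leftarrow(v)=\inf\{x:G(x)\ge v\}$.

For a point process $R$ with largest point $1$, define its \emph{delay} by
\[
\tau_R(f)=\int_0^1\EE\big(1-e^{-R(f(u\,\cdot))}\big)\frac{\rmd u}{u},\qquad f\in\cF .
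\]
The name, and the idea of integrating over the position, come from the travelling wave calculations of \citet{BD}.

\begin{lemma}\label{L1}
The delay determines the law of $R$, and $R_n\tod R$ implies $\tau_{R_n}(f)\to\tau_R(f)$. Also $\tau_R(\lambda f)\to0$ as $\lambda\downarrow0$. For every point process $\xi$ and $k\in\N$,
\begin{equation}\label{key}
\tau_{\cR(\xi^{*k})}(f)=\int_0^\infty\big(G(x)^k-G_f(x)^k\big)\frac{\rmd x}{x}=\int_0^1kv^{k-1}D_f(v)\,\rmd v,
\end{equation}
where $D_f=\log(G_f^\leftarrow/G^\leftarrow)$ takes values in $[0,\log(1/\veps_f)]$.
\end{lemma}

\pf{Lemma \ref{L1}}
The integrand defining $\tau_R(f)$ is continuous in $u$ and vanishes for $u\le\veps_f$. Bounded convergence gives the two limits. Replacing $f$ by $f(c\,\cdot)$ changes the upper limit of integration to $c$, so differentiation at $c=1$ recovers $1-\EE e^{-R(f)}$.

The substitution $u=\Delta^{(1)}/x$ gives the first equality in \eqref{key} for $k=1$, and we apply this case to $\xi^{*k}$. For the second equality write
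\[
G(x)^k-G_f(x)^k=\int_0^1kv^{k-1}\mathbf 1\{G^\leftarrow(v)\le x<G_f^\leftarrow(v)\}\,\rmd v
\]
and use Fubini's theorem. The bounds on $D_f$ follow from \eqref{sand}.
\halmos

\section{Limit Laws for Ratios of Ordered Points}\label{s3}

We first describe the superposable processes and then show that they supply the limits.

\begin{theorem}\label{T1}
{\rm (i)} For a point process $\xi$ the following are equivalent:
\begin{itemize}
\item[{\rm (a)}] $\cR(\xi^{*k})\eqd\cR(\xi)$ for all $k\in\N$;
\item[{\rm (b)}] $\xi$ is superposable;
\item[{\rm (c)}] for each $f\in\cF$ there is a number $\tau(f)$ with
\begin{equation}\label{frz}
G_f(x)=G\big(xe^{-\tau(f)}\big),\qquad x>0 .
\end{equation}
\end{itemize}
In that case $\tau=\tau_{\cR(\xi)}$.

{\rm (ii)} Every decorated Poisson process is superposable. Conversely, if $\xi$ is superposable and $\EE(\Delta^{(1)})^\alpha<\infty$ for some $\alpha>0$, then $\cR(\xi)$ is a decorated negative binomial process of index $\alpha$. Its decoration is given by \eqref{tilt} with $S'=\xi$.
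\end{theorem}

\pf{Theorem \ref{T1}}
(i) Clearly (b) implies (a). Under (a), equation \eqref{key} says that the bounded function $D_f-\tau_{\cR(\xi)}(f)$ is orthogonal to all polynomials on $(0,1)$. It therefore vanishes a.e., and this is (c).

For any distribution function $H$ on $(0,\infty)$ and any real $\tau$,
\begin{equation}\label{shift}
\int_0^\infty\big(H(x)-H(xe^{-\tau})\big)\frac{\rmd x}x=\tau .
\end{equation}
Under (c), the superposition in \eqref{sup} satisfies \eqref{frz} with $\prod_iG(x/a_i)$ in place of $G(x)$ and with the same $\tau$. By \eqref{key} and \eqref{shift} its ratio process has delay $\tau$, whatever $k$ and the $a_i$ may be. Lemma \ref{L1} now gives (b).

(ii) Let $\xi$ be any point process with $\EE(\Delta^{(1)})^\alpha<\infty$, and put $\eta=\sum_i\Gamma_i^{-1/\alpha}\circ\xi^i$. By the exponential formula, the function corresponding to $G_f$ for $\eta$ is
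\[
\exp\Big(-\int_0^\infty\big(1-G_f(xs^{1/\alpha})\big)\rmd s\Big)=\exp\Big(-x^{-\alpha}\int_0^\infty y^\alpha\,G_f(\rmd y)\Big).
\]
So $\eta$ satisfies (c), which proves the first assertion. If $\xi$ satisfies \eqref{frz}, the last integral equals $e^{\alpha\tau(f)}\EE(\Delta^{(1)})^\alpha$. Then $\cR(\eta)$ and $\cR(\xi)$ have the same delay, and hence the same law.
\halmos

\begin{remark}
Property (c) is a multiplicative form of the freezing property of \citet{SZ}. The step from (c) to (b) is in essence the argument of \citet{BD} for branching Brownian motion. The new implication is from (a) to (c). Its use of polynomials resembles the proof that expected sample maxima determine a distribution \citep{Chan}.
\end{remark}

Let $G_t$ be the distribution function of the largest point of $\xi_t$, and let $m_t=G_t^\leftarrow(1/2)$. We say that the maxima are \emph{dispersed} if $\sup_x(G_t(2x)-G_t(x))\to0$. In (B) we have $G_t=e^{-t\pibar}$, and dispersion means that $\pibar$ is slowly varying at $0$.

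\begin{theorem}\label{T2}
Let $(\xi_t)$ be asymptotically additive, and suppose that $\cR(\xi_t)\tod R$ in $\cM$.

{\rm (i)} If the maxima are not dispersed, then $R\eqd\cR(\xi)$ for a superposable process $\xi$. Every superposable ratio law arises in this way from a family of type {\rm (A)}.

{\rm (ii)} If $|\log m_t|=O(|\log t|)$, then $R$ is a decorated negative binomial process.
\end{theorem}

The hypothesis of (ii) holds in (A) and (C) if $\Delta^{(1)}$, respectively $X_0$, has a moment of some positive order. It holds in (B) if $\pibar(x)\ge x^{-p}$ near $0$ for some $p>0$. We need the following lemma, in which mass may escape to $0$ or to $\infty$.

\begin{lemma}\label{L2}
Let $(\xi_t)$ be asymptotically additive, with $\cR(\xi_t)\tod R$. Let $t_n$ tend to the limiting value of $t$, and let $x_n>0$. Suppose that $G_{t_n}(x_nx)\to H(x)$ at the continuity points of a non-constant, non-decreasing, right-continuous function $H$. Then there is a superposable $\xi$ with $\cR(\xi)\eqd R$ whose largest point has distribution function
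\[
G=\frac{H-H(0+)}{H(\infty)-H(0+)} .
\]
If $H(\infty)=1$, then $x_n^{-1}\circ\xi_{t_n}$ converges in law. The limit is $0$ with probability $H(0+)$ and otherwise has the law of $\xi$.
\end{lemma}

\pf{Lemma \ref{L2}}
Let $G_n$, $G_{n,f}$ and $D_{n,f}$ refer to $x_n^{-1}\circ\xi_{t_n}$, and write $\tau=\tau_R$. By asymptotic additivity, $\cR(\xi_{t_n}^{*k})\tod R$ for each $k$. So \eqref{key} gives $\int_0^1kv^{k-1}D_{n,f}(v)\rmd v\to\tau(f)$ for each $k$. As the $D_{n,f}$ are uniformly bounded, they converge weakly in $L^2(0,1)$ to the constant $\tau(f)$.

Let $H_f$ be a Helly limit of $G_{n,f}$ along a subsequence. By \eqref{sand} it has the same limits at $0$ and $\infty$ as $H$. For a.e.\ $v\in(H(0+),H(\infty))$, the quantiles of $G_n$ and $G_{n,f}$ converge to $H^\leftarrow(v)$ and $H_f^\leftarrow(v)$, which are finite and positive. Comparison with the weak limit gives $H_f^\leftarrow=e^{\tau(f)}H^\leftarrow$ a.e.\ on this interval. Hence, along the whole sequence,
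\begin{equation}\label{Hf}
G_{n,f}(x)\to H\big(xe^{-\tau(f)}\big)\quad\text{at continuity points.}
\end{equation}

Choose $b_n\to\infty$ so slowly that $G_n(b_n)\to H(\infty)$ and $G_n(1/b_n)\to H(0+)$. Let $\zeta_n$ be $x_n^{-1}\circ\xi_{t_n}$ conditioned to have its largest point in $(1/b_n,b_n]$. For fixed $x$ and large $n$,
\begin{equation}\label{cond}
\EE\big(e^{-\zeta_n(f(\cdot/x))};\,\Delta^{(1)}(\zeta_n)\le x\big)=\frac{G_{n,f}(x)-G_n(1/b_n)}{G_n(b_n)-G_n(1/b_n)} .
\end{equation}
By \eqref{Hf} this tends to $G(xe^{-\tau(f)})$ at continuity points. In particular the largest point of $\zeta_n$ has limit law $G$. If $G$ is continuous at $x$, then
\[
\limsup_n\EE\big(1-e^{-\lambda\zeta_n(f(\cdot/x))};\,\Delta^{(1)}(\zeta_n)\le x\big)\le G(x)-G\big(xe^{-\tau(\lambda f)}-\big),
\]
and the right side tends to $0$ as $\lambda\downarrow0$. Since $f$ is arbitrary and $x$ can be taken large, all counts $\zeta_n(y,\infty)$ are bounded in probability. So $(\zeta_n)$ is tight.

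By \eqref{cond}, every subsequential limit $\xi$ satisfies \eqref{frz} with this $G$ and $\tau$. That determines its law, so $\zeta_n\tod\xi$. By Theorem \ref{T1} and Lemma \ref{L1}, $\xi$ is superposable and $\cR(\xi)\eqd R$. The last assertion follows on removing the conditioning.
\halmos

\pf{Theorem \ref{T2}}
(i) There are $t_n$, $x_n$ and $\delta>0$ with $G_{t_n}(2x_n)-G_{t_n}(x_n)\ge\delta$. Any Helly limit of $G_{t_n}(x_n\,\cdot)$ is non-constant, and Lemma \ref{L2} applies.

Now let $\xi$ be superposable. Let $\xi_n$ be the sum of $n$ independent copies of $U\circ\xi$, where $U$ is independent of $\xi$ and $\PP(U=u_j)=2^{-j}$, $j\ge1$. Conditioning on the scale factors shows that $\cR(\xi_n)\eqd\cR(\xi)$ for all $n$. Let $u_j$ increase so fast that the maximum of $2^j$ copies of $u_{j-1}\Delta^{(1)}/u_j$ tends to $0$ in probability. For $n=2^j$, with probability bounded below, one scale factor equals $u_j$ and all the others are smaller. Given this event, the largest point of $u_j^{-1}\circ\xi_n$ converges in law to $\Delta^{(1)}$. So the maxima are not dispersed.

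(ii) Choose $A>0$ such that eventually $|\log m_t|\le\frac A2|\log t|$, and put $s_i=2^{-Ai}m_{2^i}$. If $t\to\infty$, then $s_i\to0$, so there are infinitely many $i>0$ with $s_{i+l}\le s_i$ for all $l\ge0$. If $t\downarrow0$, then $s_i\to\infty$ as $i\to-\infty$, so there are infinitely many $i<0$ with $s_{i+l}\le s_i$ for $0\le l\le|i|$. Let $t_n$ run through the corresponding values $2^i$, and put $x_n=m_{t_n}$.

For each $l$ we have $G_{2^lt_n}(2^{Al}x_n)\ge1/2$ for large $n$. By asymptotic additivity, a Helly limit $H$ of $G_{t_n}(x_n\,\cdot)$ satisfies $H(2^{Al})^{2^l}\ge1/2$ for all $l$. Thus $1-H(x)=O(x^{-1/A})$. Also $H(x)\le1/2$ for $x<1$, so $H$ is non-constant. The process given by Lemma \ref{L2} has a largest point with finite moments of all orders $0<\alpha<1/A$. Apply Theorem \ref{T1}(ii).
\halmos

\begin{remark}
With dispersed maxima every ratio law can occur. Let $R$ have largest point $1$, let $U$ be independent of $R$ with a slowly varying tail, and take $\xi=U\circ R$ in (A). One summand dominates, and $\cR(\xi^{*n})\tod R$. The rapidly varying case, in which all ratios tend to $1$, is excluded by requiring the limit to lie in $\cM$.
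\end{remark}

\section{Superposable Laws that are not Negative Binomial}\label{s4}

The power moment in Theorem \ref{T1}(ii) cannot be replaced by a moment of slower growth.

\begin{theorem}\label{T3}
Let $w:(0,\infty)\to[1,\infty)$ be non-decreasing, with $\log w(x)=o(\log x)$ as $x\to\infty$. There is a superposable point process $\xi$ without multiple points such that $\EE w(\Delta^{(1)})<\infty$ and $\cR(\xi)$ is not a decorated negative binomial process, for any index or decoration.
\end{theorem}

The process will have two kinds of cluster, with random intensities $W_1$ and $W_2$. It is superposable if all positive linear combinations of $W_1$ and $W_2$ have the same law up to scale. We start from a known pair with this property and perturb it at high frequencies. A perturbation at frequency $n$ moves signed mass by about $\log n$ on the logarithmic scale. A density with subexponential tails on that scale can absorb the negative part, whereas a power moment would magnify it by a power of $n$.

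Taking a concave majorant, choose a continuous, concave, non-decreasing $\omega_0$ on $[0,\infty)$ with $\omega_0(0)=0$, $\omega_0(y)=o(y)$ and $w(e^y)\le Ke^{\omega_0(|y|)}$ for real $y$. Here and below $K$ denotes a finite constant whose value may change. Put $\omega(y)=\omega_0(y)+2\log(1+y)$. Both $\omega_0$ and $\omega$ are subadditive. Fix $b\ge1$. For $n\ge0$ write $\bar n=n+1$ and
\[
B(n)=\bar n^{\,b}\log^2(e\bar n)\,e^{\omega(4\log\bar n)} .
\]
Then $B$ is increasing, $B(k+n)\le B(k)B(n)$, and $B(n)=n^{b+o(1)}$. For $0<\veps<1/4$ define
\begin{equation}\label{cn}
c_n=\frac{\veps}{j^2B(n)}\ \text{ if }n=2^j,\ j\ge1,\qquad c_n=0\ \text{ otherwise.}
\end{equation}
Thus $\sum_nc_nB(n)\le2\veps$, while $c_n=n^{-b-o(1)}$ along the powers of $2$.

\begin{lemma}\label{L3}
Let $\ell_a$, $a\in\mathcal A$, be a.s.\ positive random variables with a common law on a probability space $(\Theta,\rho)$. Let $\chi_n:\mathcal A\to[-1,1]$, $n\ge0$, be such that $\chi_0=1$ and each product $\chi_k\chi_n$ is a convex combination of $\chi_0,\dots,\chi_{k+n}$. Suppose that there are measurable functions $r_n(p,\theta)$, $n\ge1$, holomorphic in $p$ near the strip $|\re p|\le1/4$, such that
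\begin{align}
|r_n(p,\theta)|&\le Ke^{4|p|^2}\,\bar n^{\,b+4|\re p|}\log(e\bar n),&&|\re p|\le1/4,\label{r1}\\
\int\ell_a^p\,r_n(p,\cdot)\,\rmd\rho&=p\,\chi_n(a)\int\ell_a^p\,\rmd\rho,&&p\in\rmi\R .\label{r2}
\end{align}
Put $u=\sum_nc_n\chi_n$. If $\veps$ is small enough, there is a random pair $(Y,\theta)$, with density at most $Ke^{-\omega(|y|)}$ relative to $\rmd y\,\rho(\rmd\theta)$, such that the law of $e^{Y-u(a)}\ell_a(\theta)$ does not depend on $a$.
\end{lemma}

\pf{Lemma \ref{L3}}
Set $r_0=p$, which also satisfies \eqref{r1} and \eqref{r2}. Expanding products gives $u^k=\sum_nc_n^{(k)}\chi_n$ with $c_n^{(k)}\ge0$. For every non-decreasing $\psi\ge0$,
\begin{equation}\label{alg}
\sum_nc_n^{(k)}\psi(n)\le\sum_{n_1,\dots,n_k}c_{n_1}\cdots c_{n_k}\,\psi(n_1+\dots+n_k).
\end{equation}
In particular $\sum_nc_n^{(k)}B(n)\le(2\veps)^k$. For $k\ge1$ and $n\ge0$ let
\[
g_{k,n}(y,\theta)=\frac1{2\pi}\int_\R e^{-py+6p^2}\,\frac{p^{k-1}}{k!}\,r_n(p,\theta)\,\rmd s,\qquad p=\sigma+\rmi s .
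\]
By \eqref{r1} and Cauchy's theorem this is independent of $\sigma\in[-1/4,1/4]$. Use $|p|^{k-1}/k!\le e^{|p|}$ and take $\sigma=0$ or $\sigma=\pm1/4$. Uniformly in $k$ and $\theta$ we get
\[
|g_{k,n}(y,\theta)|\le K\bar n^{\,b}\log(e\bar n)\min\big(1,\bar ne^{-|y|/4}\big).
\]
Split the range of $y$ at $|y|=4\log\bar n$. Since $\omega$ is subadditive and $\omega(y)=o(y)$, it follows that $\int|g_{k,n}|e^{\omega(|y|)}\rmd y\le KB(n)$. So $g=\sum_{k\ge1}\sum_nc_n^{(k)}g_{k,n}$ satisfies
\begin{equation}\label{small}
\sup_\theta\int|g(y,\theta)|\,e^{\omega(|y|)}\,\rmd y\le K\veps,
\end{equation}
with $K$ independent of $\veps$.

Let $g_0$ be the centred normal density with variance $12$, and let $\phi$ be the probability density proportional to $e^{-\omega(|y|)}$. Define $F(\cdot,\theta)=(g_0+g(\cdot,\theta))*\phi$. We have
\[
e^{-\omega(|z|)}\le\phi(y-z)/\phi(y)\le e^{\omega(|z|)} .
\]
Hence $g_0*\phi$ lies between two positive multiples of $\phi$, and \eqref{small} gives $|g*\phi|\le K\veps\phi$. Thus $0\le\re F\le K\phi$ for small $\veps$.

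For $p\in\rmi\R$, Fourier inversion gives $\int e^{py}g_{k,n}\,\rmd y=e^{6p^2}p^{k-1}r_n/k!$. By \eqref{r2} and absolute convergence,
\[
\iint e^{py}\ell_a^p\,F\,\rmd y\,\rmd\rho=\Phi(p)\Big(1+\sum_{k\ge1}\frac{p^ku(a)^k}{k!}\Big)=\Phi(p)\,e^{pu(a)},
\]
where $\Phi(p)=e^{6p^2}\int e^{py}\phi(y)\rmd y\int\ell_a^p\,\rmd\rho$. The function $s\mapsto\Phi(\rmi s)$ is a characteristic function that does not depend on $a$. So the image of the complex measure $F\,\rmd y\,\rmd\rho$ under $(y,\theta)\mapsto y-u(a)+\log\ell_a(\theta)$ is a probability law that does not depend on $a$. The real part of the measure has the same image. Therefore $\re F$ is a probability density with the required properties.
\halmos

To verify \eqref{r1} we use the products $Q_n(z)=\prod_{j=1}^{n-1}(1+z/j)$. The inequalities $1-|\re z|/j\le|1+z/j|\le\exp(\re z/j+|z|^2/(2j^2))$ give
\begin{equation}\label{Q}
|Q_n(z)|\le e^{|z|^2}(en)^{|\re z|}\ \ (z\in\mathbb C),\qquad |Q_n(z)|\ge K^{-1}n^{-|\re z|}\ \ (|\re z|\le\tfrac12).
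\end{equation}

\pf{Theorem \ref{T3}}
\emph{Step 1: the intensities.} Let $\rho$ be the uniform law on $(0,\pi)$. For $q\in\mathcal A=(-1,1)$ put
\[
\ell_q(\theta)=\frac{1-2q\cos\theta+q^2}{\sin^2\theta},\qquad\chi_n(q)=q^n .
\]
The Gegenbauer polynomials are defined by $(1-2q\cos\theta+q^2)^{-\nu}=\sum_nC_n^\nu(\cos\theta)q^n$. Factorising the left side gives, for $n\ge1$,
\begin{equation}\label{geg}
C_n^\nu(\cos\theta)=\sum_{k=0}^na_ka_{n-k}e^{\rmi(n-2k)\theta},\qquad C_n^\nu(1)=\frac{2\nu}nQ_n(2\nu),
\end{equation}
where $a_0=1$ and $a_k=\nu Q_k(\nu)/k$. The orthogonality relations \citep[Section 6.4]{AAR} extend analytically to $\re\nu>-1/2$. For $n\ge1$ and $k\ge0$ they read
\[
\int C_k^\nu(\cos\theta)C_n^\nu(\cos\theta)\sin^{2\nu}\theta\,\rmd\rho=\mathbf 1_{\{k=n\}}\frac{\nu\,C_n^\nu(1)}{n+\nu}\int\sin^{2\nu}\theta\,\rmd\rho .
\]
Take $\nu=-p$, so that $\ell_q^p=\sin^{2\nu}\theta\sum_kC_k^\nu(\cos\theta)q^k$. Termwise integration shows that $\int\ell_q^p\,\rmd\rho$ is independent of $q$ for $p\in\rmi\R$, so the $\ell_q$ have a common law. It also shows that \eqref{r2} holds with
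\[
r_n(p,\theta)=-(n+\nu)\,C_n^\nu(\cos\theta)/C_n^\nu(1),
\]
whose singularity at $\nu=0$ is removable. If $\sigma=|\re\nu|\le1/4$, then \eqref{Q} and \eqref{geg} give
\[
|C_n^\nu(\cos\theta)|\le K|\nu|e^{3|\nu|^2}n^{2\sigma-1}\log(en),\qquad|C_n^\nu(1)|\ge K^{-1}|\nu|n^{-2\sigma-1} .
\]
So \eqref{r1} holds with $b=1$.

Let $(Y,\theta)$ be given by Lemma \ref{L3}, with $u(q)=\sum_nc_nq^n$, and put
\[
W=(W_1,W_2)=e^Y\big(\sin^{-2}(\theta/2),\ \cos^{-2}(\theta/2)\big).
\]
For $\lambda\in(0,\infty)^2$ let $q=(\sqrt{\lambda_2}-\sqrt{\lambda_1})/(\sqrt{\lambda_1}+\sqrt{\lambda_2})$. The identity
\begin{equation}\label{jouk}
1-2q\cos\theta+q^2=(1-q)^2\cos^2(\theta/2)+(1+q)^2\sin^2(\theta/2)
\end{equation}
gives $\lambda\cdot W=(\sqrt{\lambda_1}+\sqrt{\lambda_2})^2e^Y\ell_q(\theta)$. So there is a positive random variable $W_0$ with
\begin{equation}\label{vers}
\lambda\cdot W\eqd h(\lambda)W_0,\qquad h(\lambda)=\big(\sqrt{\lambda_1}+\sqrt{\lambda_2}\big)^2e^{u(q)} .
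\end{equation}

\emph{Step 2: the process.} Given $W$, take two independent Poisson processes with intensities $W_1z^{-2}\rmd z$ and $W_2z^{-2}\rmd z$. Let $\xi$ consist of the points $z$ of the first and the pairs $\{z,z/2\}$ for points $z$ of the second. It has no multiple points. We have $G_f(x)=\EE\exp(-\lambda(f)\cdot W/x)$, where
\[
\lambda_1(f)=1+\int_0^1\big(1-e^{-f(z)}\big)\frac{\rmd z}{z^2},\qquad\lambda_2(f)=1+\int_0^1\big(1-e^{-f(z)-f(z/2)}\big)\frac{\rmd z}{z^2} .
\]
By \eqref{vers}, property \eqref{frz} holds with $e^{\tau(f)}=h(\lambda(f))/h(1,1)$. So $\xi$ is superposable.

The largest point has the law of $e^YT$, where $T=4/(\Gamma_1\sin^2\theta)$ and $\Gamma_1$ is independent of $(Y,\theta)$. When $\theta$ is uniform, $|\log T|$ has an exponential moment. Since $w(e^YT)\le Ke^{\omega_0(|Y|)}e^{\omega_0(|\log T|)}$, the density bound in Lemma \ref{L3} gives $\EE w(\Delta^{(1)})<\infty$.

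\emph{Step 3: comparison with a decorated Poisson process.} The vector $W$ can be read off from $\xi$. Indeed, a.s.\ as $x\downarrow0$,
\[
x\,\xi(x,\infty)\to W_1+\tfrac32W_2,\qquad x\,\#\{z>x:\ z\text{ and }z/2\text{ are points of }\xi\}\to W_2 .
\]
These limits define a measurable map $\mathcal W$ from a scale-invariant subset of $\cM$ to $(0,\infty)^2$, with $\mathcal W(\xi)=W$ and $\mathcal W(a\circ\xi)=a\mathcal W(\xi)$.

Suppose that $\cR(\xi)\eqd\cR(\eta)$, with $\eta$ as in \eqref{dpp}. Then $W'=\mathcal W(\eta)$ is defined a.s., and $W_1'/W_2'\eqd W_1/W_2$. The process $\eta$ has no fixed atoms, so $\mathcal W$ is a.s.\ additive over independent copies of it. Since $\eta^{*k}\eqd k^{1/\alpha}\circ\eta$, the vector $W'$ is strictly $\alpha$-stable. It is positive and non-constant, so $\alpha<1$. There is thus a finite measure $\Sigma$ on $[0,\pi]$ such that
\[
\EE e^{-\lambda\cdot W'}=e^{-\tilde h(\lambda)^\alpha},\qquad\tilde h(\lambda)^\alpha=\int\big(\lambda_1\cos^2(\theta/2)+\lambda_2\sin^2(\theta/2)\big)^\alpha\,\Sigma(\rmd\theta).
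\]
In particular $W'$ satisfies the first relation in \eqref{vers}, with $\tilde h$ in place of $h$ and a different $W_0$.

The variable $\log(\lambda\cdot W/(W_1+W_2))$ is bounded and depends only on $W_1/W_2$. By Fubini's theorem and \eqref{shift}, its mean is $\log(h(\lambda)/h(1,1))$. The same holds for $W'$ and $\tilde h$. So $\tilde h$ is a constant multiple of $h$. Take $\lambda=((1-q)^2,(1+q)^2)$, use \eqref{jouk} and rescale $\Sigma$ to get
\[
e^{\alpha u(q)}=\int(1-2q\cos\theta+q^2)^\alpha\,\Sigma(\rmd\theta),\qquad|q|<1 .
\]
For $\nu=-\alpha$ we have $a_k=O(k^{-1-\alpha})$. So by \eqref{geg} the coefficient of $q^n$ on the right is $O(n^{-1-\alpha})$. On the left it is at least $\alpha c_n$, which is $n^{-1-o(1)}$ along the powers of $2$. This is a contradiction.
\halmos

\begin{remark}
(i) The unperturbed case, with $u=0$, $Y=0$ and $\theta$ uniform, is also of interest. Then \eqref{vers} is the arcsine identity used by \citet{CKS}. The process $\xi$ has the freezing property, and by Theorem \ref{T1}(ii) it has the ratios of a decorated Poisson process. Yet it is not an independently scaled decorated Poisson process. If it were, Step 3 would make $W$ a scale mixture of a positive stable vector of index less than $1$, which is impossible because $W_1+W_2\ge4$. So the characterisation in \citet{SZ} does require assumptions beyond freezing.

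(ii) The process in Theorem \ref{T3} is of course still an example if \eqref{sup} is required only for $k=2$. We do not know whether Theorem \ref{T1}(ii) holds under that weaker requirement.
\end{remark}

\section{Converse Results}\label{s5}

Convergence of the ratios cannot imply regular variation in complete generality. In (A) we may take $\xi=U\circ\eta$, with $\eta$ as in \eqref{dpp} and an independent $U$ having an arbitrarily irregular tail, and the ratio law is then the same for all $n$. A variance bound on the counts removes this obstruction. Put $\mu_t(x)=\EE\xi_t(x,\infty)$.

\begin{theorem}\label{T4}
Let $(\xi_t)$ be asymptotically additive. Suppose that $\mu_t(0+)\to\infty$ and that, for a constant $V$,
\begin{equation}\label{var}
\Var\xi_t(x,\infty)\le V\mu_t(x)<\infty\qquad\text{for all }t\text{ and all }x>0 .
\end{equation}
Then the following are equivalent.

{\rm (a)} $\cR(\xi_t)\tod R$ in $\cM$, where $R$ has infinitely many points with positive probability.

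{\rm (b)} There are $\alpha>0$, $\vartheta\in(0,1]$, constants $x_t>0$ and a decorated Poisson process $\eta$ of index $\alpha$ such that
\[
\mu_t(x_tx)\to x^{-\alpha}\ \text{ for all }x>0,\qquad x_t^{-1}\circ\xi_t\tod\vartheta^{1/\alpha}\circ\eta .
\]
\end{theorem}

\pf{Theorem \ref{T4}}
Continuous mapping shows that (b) implies (a). Assume (a), and write $\tau=\tau_R$.

\emph{Step 1: tightness.} For $L\ge1$ let $x_t(L)=\inf\{x:\mu_t(x)\le L\}$, which is eventually positive. Let $H$ be a Helly limit of $G_t(x_t(L)\,\cdot)$ along some sequence. The second moment inequality and \eqref{var} give $G_t\le V/(V+\mu_t)$, so
\begin{equation}\label{lo}
H(1-)\le V/(V+L).
\end{equation}
By Markov's inequality, the points of $\xi_t$ satisfy
\[
\PP\big(\Delta^{(j)}\le\delta\Delta^{(1)}\big)\ge1-G_t(x_t(L)/\delta)-L/j .
\]
Pass to the limit along the sequence, then let $\delta\downarrow0$ and $j\to\infty$. This gives
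\begin{equation}\label{hi}
H(\infty)\ge\PP(R\text{ has infinitely many points}).
\end{equation}
For large $L$, \eqref{lo} and \eqref{hi} make $H$ non-constant. By Lemma \ref{L2}, $R$ is the ratio process of a superposable process, so it has infinitely many points a.s.

Now take $x_t=x_t(1)$. By \eqref{lo} and \eqref{hi}, every Helly limit has $H(1-)<1=H(\infty)$. By Lemma \ref{L2}, every sequence of values of $t$ tending to the limit has a subsequence along which $x_t^{-1}\circ\xi_t\tod\zeta$. Here $\zeta\ne0$ with positive probability, and given this event $\zeta$ is superposable with ratio process $R$.

The counts $\xi_t(x_tx,\infty)$ are tight along the subsequence. By \eqref{var} and Chebyshev's inequality their means are bounded, so they are bounded in $L^2$. Hence $\mu_t(x_tx)\to\mu(x):=\EE\zeta(x,\infty)<\infty$ outside a countable set. Fatou's lemma and right-continuity give $\Var\zeta(x,\infty)\le V\mu(x)$ for all $x$. Since $\mu(0+)=\infty$,
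\begin{equation}\label{lln}
\zeta(x,\infty)/\mu(x)\to1\quad\text{in probability as }x\downarrow0 .
\end{equation}
In particular $\zeta\ne0$ a.s., so $\zeta$ is superposable. Let $G$ be the distribution function of its largest point.

\emph{Step 2: the mean measure is a power.} We use the following form of convergence of types. If $G(k_n\,\cdot)$ converges weakly to a distribution function on $(0,\infty)$, then $k_n\to k\in(0,\infty)$ and the limit is $G(k\,\cdot)$. By \eqref{frz},
\[
\EE\big(e^{-\zeta(f(\cdot/x))};\,\Delta^{(1)}\le nx\big)=G\big(x\,ne^{-\tau(f(n\,\cdot))}\big).
\]
Take $f=f_n\uparrow\lambda\mathbf 1_{(1,\infty)}$, where $\lambda>0$. The left side tends to $\EE e^{-\lambda\zeta(x,\infty)}$. This is a distribution function in $x$, because $\zeta$ has infinitely many points. Thus
\begin{equation}\label{kl}
\EE e^{-\lambda\zeta(x,\infty)}=G(k(\lambda)x),\qquad x>0,
\end{equation}
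where $k(\lambda)\in(0,\infty)$ is determined by $\tau$ alone. By \eqref{kl}, $k$ is continuous and $k(\lambda)\to\infty$ as $\lambda\downarrow0$. The left side of \eqref{kl} has the same right endpoint as $G$, so this endpoint is infinite and $\mu>0$ everywhere.

As $\lambda\downarrow0$, \eqref{kl} gives $1-G(k(\lambda)x)\sim\lambda\mu(x)$. Since $k$ takes all large values,
\[
\lim_{y\to\infty}\frac{1-G(yx)}{1-G(y)}=\frac{\mu(x)}{\mu(1)},\qquad x>0 .
\]
The limit is multiplicative and monotone, and it tends to $0$ at infinity. So $\mu(x)=\mu(1)x^{-\alpha}$ with $\alpha>0$. The choice of $x_t$ gives $\mu(1)=1$, and by monotonicity $\mu_t(x_tx)\to x^{-\alpha}$ for all $x$ along the subsequence.

\emph{Step 3: identification.} Put $x=\lambda^{1/\alpha}y$ in \eqref{kl}. By \eqref{lln},
\[
G\big(k(\lambda)\lambda^{1/\alpha}y\big)\to\exp(-y^{-\alpha})\qquad\text{as }\lambda\downarrow0 .
\]
Hence $\lambda k(\lambda)^\alpha\to\vartheta\in(0,\infty)$ and $G(x)=\exp(-\vartheta x^{-\alpha})$. Since $1-G\le\mu$, we have $\vartheta\le1$. The numbers $\alpha$ and $\vartheta$ are determined by $k$, and so by $R$. By \eqref{frz},
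\[
G_f(x)=\exp\big(-\vartheta e^{\alpha\tau(f)}x^{-\alpha}\big).
\]
Thus the law of $\zeta$ does not depend on the subsequence, and the whole family converges. The same formula shows that $a_1\circ\zeta^1+a_2\circ\zeta^2\eqd\zeta$ whenever $a_1^\alpha+a_2^\alpha=1$. Every point process with this property has a LePage representation $\sum_i\Gamma_i^{-1/\alpha}\circ S_i'$ with i.i.d.\ decorations $S_i'$ \citep{DMZ,Mai}. By \eqref{tilt} and the form of $G$, we get $\zeta\eqd\vartheta^{1/\alpha}\circ\eta$.
\halmos

\begin{corollary}\label{C1}
Let $(X_i)$ be as in {\rm (C)}, and suppose that
\begin{equation}\label{anti}
\sup_{x:\,\PP(X_0>x)>0}\ \sum_{j\ge1}\big(\PP(X_j>x\mid X_0>x)-\PP(X_0>x)\big)^+<\infty .
\end{equation}
Suppose that the ratios of the upper order statistics of $X_1,\dots,X_n$ to their maximum converge jointly in law to a strictly positive null sequence. Then $\PP(X_0>x)$ is regularly varying with some index $-\alpha<0$. Moreover, if $n\PP(X_0>x_n)\to1$, then $\sum_{i\le n}\delta_{X_i/x_n}\tod\vartheta^{1/\alpha}\circ\eta$ for a decorated Poisson process $\eta$ of index $\alpha$ and some $\vartheta\in(0,1]$. In particular the extremal index exists and equals $\vartheta$.
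\end{corollary}

\pf{Corollary \ref{C1}}
Expanding the variance shows that \eqref{anti} implies \eqref{var}. Theorem \ref{T4} gives constants with $n\PP(X_0>x_nx)\to x^{-\alpha}$ for all $x>0$. This is the sequential criterion for regular variation of a monotone function \citep[Section 1.10]{BGT}. Any two choices of $x_n$ are then asymptotically equivalent, and the rest is part (b) of the theorem.
\halmos

\begin{remark}
Condition \eqref{anti} holds for all $m$-dependent sequences, and more generally when the maximal correlation coefficients are summable. Corollary \ref{C1} is a version of the theorem of \citet{SS} for dependent data, and a converse to point process limit theorems of the kind proved by \citet{DH}.

In (A) and (B), condition \eqref{var} holds whenever the clusters have bounded size. In (B) we then conclude that $\pibar$ is regularly varying at $0$ with index $-\alpha$. For one-point clusters, \citet[Theorem 5.1]{IMR} need the convergence of only one ratio. With clusters one ratio need carry no information: if every point is doubled, then $\Delta^{(2)}/\Delta^{(1)}=1$ whatever the tail.
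\end{remark}

\section{Related Results: Multidimensional Versions}\label{s6}

Relation \eqref{vers} has a symmetric counterpart with a long history. Following \citet{Eat}, a symmetric random vector $X$ in $\R^d$ is a \emph{$d$-dimensional version} of a random variable $X_0\not\equiv0$, with \emph{standard} $\gamma$, if
\[
\langle x,X\rangle\eqd\gamma(x)X_0\quad\text{for all }x\in\R^d,
\]
where $\gamma(x)>0$ for $x\ne0$. Equivalently, some non-constant continuous function of $\gamma$ is positive definite. Eaton's problem is to describe the possible standards.

Symmetric $p$-stable vectors show that every subspace of $L_p$, $0<p\le2$, gives a standard. If $X_0$ has a moment of some positive order, there are no others, as one sees by taking moments; see \citet{Mis} for a survey. This is the analogue of Theorem \ref{T1}(ii). Without moment assumptions, \citet{Kol} proved Lisitsky's conjecture that every standard embeds in the limiting space $L_0$. To our knowledge it has remained open whether every standard is that of a stable vector. Lemma \ref{L3} shows that this is false.

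\begin{theorem}\label{T5}
Let $d\ge2$, and let $w$ be as in Theorem \ref{T3}. There is a $d$-dimensional version $X$ with $\EE w(|X|)<\infty$ whose standard $\gamma$ is such that $\exp(-\gamma^p)$ is positive definite for no $p>0$. Equivalently, $(\R^d,\gamma)$ embeds isometrically in no $L_p$, $0<p\le2$. For $d\ge4$, $\gamma$ can be taken to be a norm.
\end{theorem}

\pf{Theorem \ref{T5}}
Let $\Theta=\mathcal A$ be the unit sphere, $\rho$ the uniform law, and $\ell_a(\theta)=|\langle a,\theta\rangle|$. Let $\chi_n$ be the zonal spherical harmonic of degree $2n$ with pole $e_1$, normalised by $\chi_n(e_1)=1$. Then $|\chi_n|\le1$. Products of positive definite zonal functions are positive definite, so by \citet{Sch} each $\chi_k\chi_n$ is a convex combination of $\chi_0,\dots,\chi_{k+n}$.

For a spherical harmonic $Z$ of degree $2n$ and $\re p>-1$, the Funk--Hecke formula gives
\begin{equation}\label{FH}
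\int\ell_a^pZ\,\rmd\rho=\kappa_n(p)Z(a)\int\ell_a^p\,\rmd\rho,\qquad\kappa_n(p)=\prod_{j=0}^{n-1}\frac{p-2j}{p+2j+d};
\end{equation}
see \citet{Rub} for these multipliers. For $n\ge1$,
\[
\frac p{\kappa_n(p)}=(-1)^{n-1}A_n(p),\qquad A_n(p)=(d+p)\frac{Q_n((d+p)/2)}{Q_n(-p/2)} .
\]
So $r_n=(-1)^{n-1}A_n(p)\chi_n(\theta)$ satisfies \eqref{r2}. By \eqref{Q} it satisfies \eqref{r1} with $b=d/2$. Take $(Y,\theta)$ and $u$ from Lemma \ref{L3}, and let $X=\pm e^Y\theta$ with an independent symmetric sign. Then $\EE w(|X|)<\infty$, and $X$ is a version with standard
\[
\gamma(x)=|x|\,e^{u(x/|x|)} .
\]

On a great circle, $\chi_n$ is a trigonometric polynomial of degree at most $2n$, bounded by $1$. If $d\ge4$, Bernstein's inequality gives $|u''|\le4\sum_nn^2c_n\le8\veps$ there. For $\veps<1/8$ it follows that $e^u+(e^u)''>0$ on every great circle. So $\gamma$ is convex, and hence a norm.

Suppose that $\exp(-\gamma^p)$ is positive definite. By subordination the same holds for all smaller $p>0$, so we may assume $p\le1$. The spectral representation of symmetric stable laws gives $e^{pu(a)}=\int\ell_a^p\,\rmd\Sigma$ for a finite symmetric measure $\Sigma$ on the sphere. Write $e^{pu}=\sum_nb_n\chi_n$, so that
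\[
b_n/p=c_n+\sum_{k\ge2}p^{k-1}c_n^{(k)}/k!,\qquad n\ge1 .
\]
By \eqref{FH}, the Poisson integral of $\Sigma$ at the point $\sqrt t\,e_1$, $0<t<1$, is a positive multiple of $\sum_nb_nt^n/\kappa_n(p)$. This sum is therefore non-negative. Since $c_n=0$ for odd $n$ and $A_n(p)>0$, we obtain
\begin{equation}\label{pos}
\sum_{n\ge1}c_nA_n(p)t^n\le b_0+\sum_{k\ge2}\frac1{k!}\sum_{n\ge1}c_n^{(k)}A_n(p)t^n .
\end{equation}

Put $s=d/2+p$. From now on the constants $K$ depend only on $d$. We have $K^{-1}n^s\le A_n(p)\le Kn^s$. Let $N\ge2$ be a power of $2$, and put
\[
t=1-1/N,\qquad T_N=\sum_nc_n\min(n,N)^s .
\]
By \eqref{cn}, $c_{2^{j+1}}\le\frac35c_{2^j}$, so the left side of \eqref{pos} is at least $T_N/K$. On the right side, $A_n(p)t^n\le K\min(n,N)^s$, and \eqref{alg} gives
\[
\sum_nc_n^{(k)}\min(n,N)^s\le k^{s+1}(2\veps)^{k-1}T_N .
\]
Thus $T_N/K\le b_0+K\veps T_N$. If $\veps$ was chosen small enough, independently of $p$, then $T_N$ is bounded. But $T_N\ge c_NN^s=N^{p-o(1)}\to\infty$, a contradiction.
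\halmos

\end{document}
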